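\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\smat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
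\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Second moment and subconvexity via the Cohen kernel]{Second moment and subconvexity in half-integral weight via the Cohen kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creech, Twiss, Wei and Zenz obtained an exact formula for the Hecke-twisted second moment of $L(1/2,f)$ over cusp forms of half-integral weight $\kappa>4$ on $\Gamma_0(4)$. They deduced that $L(1/2,f)\ll_\varepsilon(\kappa^2)^{\frac14-\frac1{40}+\varepsilon}$. We give a short proof of both results, with the same range and the same error term. The moment is a single convergent period of the Cohen kernel. Its main term comes from one Mellin transform, and its error term is bounded by taking absolute values inside the integral.
\end{abstract}

\maketitle
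\tableofcontents

\section{Introduction}

The subconvexity problem asks for a power saving over the Phragm\'en--Lindel\"of bound for a central $L$-value (see \cite[Chapter 5]{IK04}). Cusp forms of half-integral weight are an instructive case. Their $L$-functions have a functional equation but no Euler product, so the Hecke operators cannot be exploited through multiplicativity of the coefficients.

For twists of a fixed form by Dirichlet characters, a subconvex bound is due to K{\i}ral \cite{Kir15}, and the second moment was evaluated by Dunn and Zaharescu \cite{DZ25}. The weight aspect was first treated by Creech, Twiss, Wei and Zenz \cite{CTWZ25}. Their main theorem is an analogue of Kuznetsov's second moment identity \cite[Theorem 4.2]{BF21}, proved with the classical relative trace formula of \cite{Wei25}, and subconvexity follows from it by amplification. We know of no other proof. The purpose of this paper is to give a simpler one.

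\subsection{Main Results}
Let $\kappa>4$ be a half-integer and put $h=\kappa/2$. Let $H_\kappa(4)$ be an orthogonal basis of $\cS_\kappa(\Gamma_0(4))$ consisting of Hecke eigenforms, so that $T_nf=\Lambda_f(n)n^{\frac{\kappa-1}2}f$ for all odd squares $n$. We study
\[
\cM(n)=\sum_{f\in H_\kappa(4)}\omega_f\,\Lambda_f(n)\,|L(1/2,f)|^2,\qquad \omega_f=\frac{\Gamma(\kappa-1)}{(4\pi)^{\kappa-1}\|f\|^2}.
\]
For odd $g\ge1$, let $g_*$ be its squarefree part, let $\chi_g=\left(\frac{\cdot}{g}\right)$, and let $\varepsilon_g=1$ or $i$ according as $g\equiv1$ or $3\pmod 4$. Put
\[
D_g(s)=g_*^{\frac12+s}L(1+s,\chi_{g_*})\prod_{p\mid g}\bigl(1-\chi_{g_*}(p)p^s\bigr),\qquad
\Phi(\xi)=B(h,h)\,\xi^h\,{}_2F_1(h,h;\kappa;\xi).
\]
For real $\xi\neq0,1$, let $\Phi_+(\xi)$ and $\Phi_-(\xi)$ be the limits of $\Phi$ from the upper and lower half-planes. Let $\Omega(n)$ be the set of integral matrices $\gamma=\smat abcd$ of determinant $n$ with $\gcd(a,b,c,d)=1$, $4\mid c$, $c>0$ and $b\ne0$. Each of them has a multiplier $t_\gamma\in\{\pm1,\pm i\}$, defined in \S\ref{sub:hecke}.

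\begin{thmx}\label{thm:A}
Let $\kappa>4$ be a half-integer and $n$ an odd square. Then
\[
\sqrt n\,\cM(n)=I_{\Sing}(n)+I_{\Reg}(n),
\]
where, writing $g=\gcd(a,d)$ in the first sum,
\begin{align}
I_{\Sing}(n)&=2\Res_{s=0}\ \frac{\Gamma(h+s)}{s\,\Gamma(h)\,(\pi\sqrt n)^{s}}\sum_{\substack{ad=n\\a,d>0}}\varepsilon_g^{2\kappa-1}D_g(s),\label{eq:sing}\\
I_{\Reg}(n)&=i^{-\kappa}\sum_{\gamma\in\Omega(n)}t_\gamma^{-2\kappa}\,\Phi_{\sgn a}\Bigl(-\frac n{bc}\Bigr).\label{eq:reg}
\end{align}
The last series converges absolutely, and for every $\varepsilon>0$
\begin{equation}\label{eq:bounds}
I_{\Sing}(n)\ll_\varepsilon n^{\frac14+\varepsilon}\log\kappa,\qquad I_{\Reg}(n)\ll_\varepsilon n^{1+\varepsilon}\kappa^{-\frac12}.
\end{equation}
\end{thmx}

\begin{remark}
This is \cite[Theorem A]{CTWZ25} divided by a normalizing factor. The two statements are matched term by term in Remark \ref{rem:compare}.
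\end{remark}

Suppose that $f$ is a Hecke eigenform in the Kohnen plus space, with Shimura lift $F$ of level $1$. As in \cite{CTWZ25}, we scale $f$ so that its coefficients are real and
\begin{equation}\label{eq:norm}
a_f(|D|)^2=\pi^2L(1/2,F\times\chi_D)
\end{equation}
for all fundamental discriminants $D$ with $(-1)^{\kappa-\frac12}D>0$. Here $\chi_D$ is the Kronecker character.

\begin{thmx}\label{thm:B}
Every Hecke eigenform $f\in\cS_\kappa(\Gamma_0(4))$ satisfies $\omega_f|L(1/2,f)|^2\ll_\varepsilon\kappa^{-\frac1{10}+\varepsilon}$. If $f$ lies in the plus space and satisfies \eqref{eq:norm}, then
\[
L(1/2,f)\ll_\varepsilon(\kappa^2)^{\frac14-\frac1{40}+\varepsilon}.
\]
\end{thmx}

This is \cite[Theorem B]{CTWZ25}. That paper also applies the case $n=1$ of Theorem \ref{thm:A} to non-vanishing. We recover this input in Remark \ref{rem:n1}, but we do not repeat the application.

\subsection{Strategy of the Proof}
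In \cite{CTWZ25} the reproducing kernel is integrated in two variables, with two complex parameters, and the result is continued analytically to the central point. We use instead the Cohen kernel \cite{Coh81}, the Poincar\'e series formed from $(z/i)^{-h}$, which represents the functional $f\mapsto L(1/2,f)$. Applying $T_n$ and integrating along the imaginary axis expresses $\cM(n)$ as one convergent integral of a sum over matrices. As in \cite{CTWZ25}, we separate the triangular matrices from the others. Three observations then shorten the work.

First, the upper and lower triangular matrices produce the same function of one variable, evaluated at $ay$ and at $d/(4y)$. So there is no dual orbital integral to compute, and neither the functional equation of Dirichlet $L$-functions nor a cancellation of poles in two variables is needed.

Second, the error term requires no oscillation. The integrand attached to $\gamma$ has modulus $(\sin\arg\gamma(iy))^h$, and integrating this modulus already saves $\kappa^{1/2}$. This replaces the reduction of three families of orbital integrals to Legendre functions and the estimation of those functions in several ranges. The closed form \eqref{eq:reg} is a single instance of Euler's integral, and it is not used in any estimate.

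Third, the multipliers of triangular matrices can be read off from two explicit factorizations, without quadratic reciprocity or primes in progressions.

The idea of computing periods of the Cohen kernel term by term is due to Kohnen and Zagier \cite{KZ84}. Khuri-Makdisi, Kohnen and Raji \cite{KKR19} extended it to complex arguments, and Diamantis and O'Sullivan \cite{DO13} studied the Hecke action on this kernel, all in integral weight. The half-integral weight kernel appears in \cite{RS14,KR17}, and \cite{CTWZ25} uses it for a first moment. Our deduction of Theorem \ref{thm:B} follows \cite{CTWZ25}, with the amplifier of \cite{IS95}.

The paper is arranged as follows.
\begin{itemize}
\item In \S\ref{sec:pre} we compute the multipliers and write $\cM(n)$ as a period.
\item In \S\ref{sec:sing} and \S\ref{sec:reg} we treat the triangular and the remaining matrices, respectively.
\item In \S\ref{sec:proof} we deduce the two theorems.
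\end{itemize}

\subsection{Notation Guide}
All powers are principal, $e(z)=e^{2\pi iz}$, $B$ is the beta function and $\tau$ is the divisor function. The character $\chi_1$ is identically $1$, so $\chi_g(0)$ is $1$ for $g=1$ and $0$ otherwise.

\subsubsection{Modular forms}
The theta multiplier on $\Gamma_0(4)$ is $j_\gamma(z)=\chi_d(c)\varepsilon_d^{-1}\sqrt{cz+d}$ for $d>0$, with $j_{-\gamma}=j_\gamma$. It satisfies $j_{\gamma\gamma'}(z)=j_\gamma(\gamma'z)j_{\gamma'}(z)$. Forms in $\cS_\kappa(\Gamma_0(4))$ are holomorphic, satisfy $f(\gamma z)=j_\gamma(z)^{2\kappa}f(z)$, and vanish at the cusps. The inner product is $\langle f_1,f_2\rangle=\int_{\Gamma_0(4)\backslash\bH}f_1\overline{f_2}\,y^{\kappa-2}\,dx\,dy$.

\subsubsection{$L$-functions}
For $f(z)=\sum_{m\ge1}a_f(m)m^{\frac{\kappa-1}2}e(mz)$, the series $L(s,f)=\sum a_f(m)m^{-s}$ is continued by the Mellin transform. In particular,
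\begin{equation}\label{eq:period}
P(f):=\int_0^\infty f(iy)\,y^h\,\frac{dy}y=(2\pi)^{-h}\,\Gamma(h)\,L(1/2,f).
\end{equation}

\section{Preliminaries}\label{sec:pre}

From now on $n$ is an odd square.

\subsection{The Hecke Operators}\label{sub:hecke}
Let $\Delta=\smat n001$ and $G(n)=\Gamma_0(4)\Delta\Gamma_0(4)$. For $\gamma=\gamma_1\Delta\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma_0(4)$, put
\begin{equation}\label{eq:j}
j_\gamma(z)=j_{\gamma_1}(\Delta\gamma_2z)\,j_{\gamma_2}(z).
\end{equation}
This does not depend on the factorization. Indeed, by the cocycle relation it suffices to check that $j_{\rho'}(nz)=j_\rho(z)$ whenever $\rho,\rho'\in\Gamma_0(4)$ and $\rho'\Delta=\Delta\rho$. In that case $\rho=\smat ab{nc}d$ and $\rho'=\smat a{nb}cd$, and the equality holds because $n$ is a square prime to $d$.

For $\gamma=\smat abcd\in G(n)$ we have $j_\gamma(z)^4=(cz+d)^2$, so $j_\gamma(z)=t_\gamma\sqrt{cz+d}$ with a constant $t_\gamma\in\{\pm1,\pm i\}$. The values below also appear in \cite[\S3]{CTWZ25}.

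\begin{lemma}\label{lem:mult}
Let $ad=n$ with $a,d>0$, let $g=\gcd(a,d)$, and let $\gcd(b,g)=1$. Then $u=\smat ab0d$ and $l=\smat a0{4b}d$ lie in $G(n)$, and
\[
t_u=\varepsilon_g^{-1}\chi_g(-b),\qquad t_l=\varepsilon_g^{-1}\chi_g(b).
\]
Moreover, $G(n)$ consists of all integral matrices $\smat abcd$ of determinant $n$ with $4\mid c$ and $\gcd(a,b,c,d)=1$.
\end{lemma}

\begin{proof}
Multiplying $u$ on both sides by powers of $\smat1101$, or $l$ by powers of $\smat1041$, shifts $b$ by an arbitrary element of $a\bZ+d\bZ=g\bZ$. This does not change $t_u$ or $t_l$ (for $l$, let $z\to0$ in the cocycle relation). We may therefore assume that $\gcd(b,d)=1$, and choose integers $x,y$ with $xd-4by=1$. Then
\[
u=\mat xb{4y}d\Delta\mat10{-4ay}1,\qquad l=\mat1{-ay}01\Delta\mat xy{4b}d.
\]
Letting $z\to0$ in \eqref{eq:j} gives $t_u=\varepsilon_d^{-1}\chi_d(4y)=\varepsilon_d^{-1}\chi_d(-b)$ and $t_l=\varepsilon_d^{-1}\chi_d(b)$. The coprime odd integers $a/g$ and $d/g$ have a square product, so $d/g$ is an odd square and we may replace $d$ by $g$.

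Every element of $G(n)$ has the properties in the last assertion. Conversely, a matrix with those properties has $a$ odd. Left multiplication by an element of $\Gamma_0(4)$ with bottom row $(-c,a)/\gcd(a,c)$ then brings it to the form $u$.
\end{proof}

For $\gamma\in G(n)$ write $(f|\gamma)(z)=n^hj_\gamma(z)^{-2\kappa}f(\gamma z)$. The Hecke operator is
\[
T_nf=n^{h-1}\sum_{\gamma\in\Gamma_0(4)\backslash G(n)}f|\gamma.
\]
By Lemma \ref{lem:mult} the matrix $\smat100n$ lies in $G(n)$ and has multiplier $1$, so this is Shimura's operator \cite[\S1]{Shi73}. The $T_n$ are commuting self-adjoint operators on $\cS_\kappa(\Gamma_0(4))$, and $T_{mn}=T_mT_n$ for coprime odd squares $m,n$.

For Theorem \ref{thm:B} we also need the recursion in \cite[Theorem 1.1 and \S4]{Pur14}. For an odd prime $p$, it says that the numbers $x_j=\Lambda_f(p^{2j})$ satisfy $x_1^2=x_2+1+p^{-1}$ and $x_1x_j=x_{j+1}+x_{j-1}$ for $j\ge2$. Expanding $x_1^2x_2$ in two ways, we obtain
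\begin{equation}\label{eq:hecke}
\Lambda_f(p^2)^2=\Lambda_f(p^4)+1+p^{-1},\qquad \Lambda_f(p^4)^2=\Lambda_f(p^8)+(1-p^{-1})\Lambda_f(p^4)+1+p^{-1}.
\end{equation}

\subsection{The Kernel Function}
Let $\phi(z)=(z/i)^{-h}$ and $\cC=\sum_{\gamma\in\Gamma_0(4)/\{\pm1\}}\phi|\gamma$. The next statement is known (cf.\ \cite{KZ84,RS14}), and we include its proof.

\begin{prop}\label{prop:kernel}
The series $\cC$ converges absolutely and lies in $\cS_\kappa(\Gamma_0(4))$. For every $f$ in this space,
\[
\langle f,\cC\rangle=\nu P(f),\qquad \nu=\int_0^\pi(\sin\theta)^{\kappa-2}\,d\theta=\frac{\sqrt\pi\,\Gamma(h-\frac12)}{\Gamma(h)}.
\]
\end{prop}

\begin{proof}
The series $\cC$, and each of its weight $\kappa$ translates under $\SL_2(\bZ)$, is majorized termwise by
\[
\sum_{\smat abcd\in\SL_2(\bZ)}|az+b|^{-h}|cz+d|^{-h}\le\Biggl(\sum_{(a,b)\ne(0,0)}|az+b|^{-h}\Biggr)^2.
\]
Since $h>2$, these series converge uniformly on each region $|x|\le A$, $y\ge1/A$. Every term on the left tends to $0$ as $y\to\infty$. Hence $\cC$ is a cusp form. As $f$ decays exponentially at the cusps, the same majorant justifies unfolding. In polar coordinates $z=re^{i\theta}$ we have $\overline{\phi(z)}y^\kappa=(z/i)^h(\sin\theta)^\kappa$, so
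\[
\langle f,\cC\rangle=\int_{\bH}f\,\overline\phi\,y^{\kappa-2}\,dx\,dy=\int_0^\pi(\sin\theta)^{\kappa-2}\int_0^{e^{i\theta}\infty}f(z)\,(z/i)^h\,\frac{dz}z\,d\theta .
\]
The form $f$ decays exponentially at $0$ and $\infty$ in closed subsectors of $\bH$. By Cauchy's theorem, the inner integral equals $P(f)$ for every $\theta$.
\end{proof}

\subsection{The Spectral and Geometric Sides}
Proposition \ref{prop:kernel} gives $\cC=\nu\sum_{f\in H_\kappa(4)}\overline{P(f)}\,f/\|f\|^2$. Apply $n^{1-h}T_n$ and then $P$ to both sides. The duplication formula gives $\nu(2\pi)^{-\kappa}\Gamma(h)^2=\Gamma(\kappa-1)/(4\pi)^{\kappa-1}$, so by \eqref{eq:period}
\begin{equation}\label{eq:main}
\sqrt n\,\cM(n)=\int_0^\infty\sum_{\gamma\in G(n)/\{\pm1\}}w_\gamma(y)\,\frac{dy}y,
\end{equation}
where
\begin{equation}\label{eq:w}
w_\gamma(y)=y^h(\phi|\gamma)(iy)=t_\gamma^{-2\kappa}\,(ny)^h\,(icy+d)^{-\kappa}\Bigl(\frac{ay-ib}{icy+d}\Bigr)^{-h}.
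\end{equation}
The sum converges absolutely for each $y$. Since $ad=n+bc$ is odd, $a$ and $d$ never vanish. Thus $G(n)/\{\pm1\}$ is represented by the triangular matrices with $a,d>0$, which we call \emph{singular}, and the matrices in $\Omega(n)$, which we call \emph{regular}.

\section{The Singular Orbital Integral $I_{\Sing}(n)$}\label{sec:sing}

All singular terms will be expressed through the function
\[
U_g(y)=\sum_{b\in\bZ}\chi_g(b)\,(1+ib/y)^{-h}\qquad(y>0).
\]
Bounding the terms with $b\neq0$ trivially gives $U_g(y)=\chi_g(0)+O(y^h)$.

\begin{lemma}\label{lem:mellin}
The function $U_g(y)$ decays exponentially as $y\to\infty$, and for $\Re s>0$
\[
\int_0^\infty U_g(y)\,y^s\,\frac{dy}y=\varepsilon_g^{-1}\,\frac{\Gamma(h+s)}{\Gamma(h)(2\pi)^s}\,D_g(s).
\]
\end{lemma}

\begin{proof}
Put $q=g_*$, so that $\chi_q$ is primitive and $\varepsilon_q=\varepsilon_g$. We use the Lipschitz formula and the quadratic Gauss sum:
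\[
\sum_{b\in\bZ}(w+ib)^{-h}=\frac{(2\pi)^h}{\Gamma(h)}\sum_{m\ge1}m^{h-1}e^{-2\pi mw}\quad(\Re w>0),\qquad
\sum_{r\bmod q}\chi_q(r)\,e\Bigl(-\frac{mr}q\Bigr)=\frac{\sqrt q}{\varepsilon_q}\,\chi_q(m).
\]
Splitting $U_q$ into classes $r$ modulo $q$ and taking $w=(y+ir)/q$, we get
\[
U_q(y)=\frac{\sqrt q}{\varepsilon_q\Gamma(h)}\sum_{m\ge1}\frac{\chi_q(m)}m\Bigl(\frac{2\pi my}q\Bigr)^he^{-2\pi my/q}.
\]
Also $\chi_g(b)=\chi_q(b)\sum_{\ell\mid\gcd(b,g)}\mu(\ell)$, so $U_g(y)=\sum_{\ell\mid g}\mu(\ell)\chi_q(\ell)U_q(y/\ell)$. The decay is now clear, and termwise integration gives the formula.
\end{proof}

\begin{prop}\label{prop:sing}
The sum of $w_\gamma(y)$ over the singular matrices is integrable against $dy/y$. Its integral is \eqref{eq:sing}, and this is $O_\varepsilon(n^{\frac14+\varepsilon}\log\kappa)$.
\end{prop}

\begin{proof}
Fix $a,d>0$ with $ad=n$. By \eqref{eq:w} and Lemma \ref{lem:mult}, and because $2\kappa$ is odd,
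\[
w_u(y)=\varepsilon_g^{2\kappa}\chi_g(-b)\Bigl(1-\frac{ib}{ay}\Bigr)^{-h},\qquad w_l(y)=\varepsilon_g^{2\kappa}\chi_g(b)\Bigl(1+\frac{4iby}d\Bigr)^{-h}.
\]
The diagonal matrix occurs only when $g=1$, and must be counted once. So the singular matrices with diagonal $(a,d)$ contribute
\[
\varepsilon_g^{2\kappa}\Bigl(U_g(ay)+U_g\Bigl(\frac d{4y}\Bigr)-\chi_g(0)\Bigr).
\]
Put $Y=\sqrt n/2$ and $ay=Yv$. The bracket becomes $U_g(Yv)+U_g(Y/v)-\chi_g(0)$, which is invariant under $v\mapsto1/v$. Its integral therefore converges absolutely and equals $2E(0)$, where
\[
E(s)=\int_1^\infty U_g(Yv)\,v^s\,\frac{dv}v+\int_0^1\bigl(U_g(Yv)-\chi_g(0)\bigr)v^s\,\frac{dv}v
\]
is holomorphic for $\Re s>-h$. By Lemma \ref{lem:mellin},
\[
E(s)+\frac{\chi_g(0)}s=\varepsilon_g^{-1}\,\frac{\Gamma(h+s)}{\Gamma(h)(\pi\sqrt n)^s}\,D_g(s).
\]
Thus $E(0)$ is the constant term of the right side at $s=0$, which proves \eqref{eq:sing}.

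To bound the residue, integrate over the circle $|s|=1/\log(\kappa n)$. On it we have $\Gamma(h+s)/\Gamma(h)\ll1$, $n^{|s|}\ll1$ and $L(1+s,\chi_{g_*})\ll\log(\kappa n)$. The product over $p\mid g$ and the number of pairs $(a,d)$ are $O_\varepsilon(n^\varepsilon)$. Finally $g_*^{1/2}\le n^{1/4}$, since $g^2\mid n$.
\end{proof}

\section{The Regular Orbital Integrals $I_{\Reg}(n)$}\label{sec:reg}

\subsection{The Calculation of $I_{\Reg}(n)$}

\begin{prop}\label{prop:calc}
For $\gamma\in\Omega(n)$ we have $\displaystyle\int_0^\infty w_\gamma(y)\,\frac{dy}y=i^{-\kappa}\,t_\gamma^{-2\kappa}\,\Phi_{\sgn a}\Bigl(-\frac n{bc}\Bigr)$.
\end{prop}

\begin{proof}
With $\alpha=-ib/a$ and $\beta=-id/c$, formula \eqref{eq:w} reads
\[
w_\gamma(y)=i^{-\kappa}\,t_\gamma^{-2\kappa}\,n^h(-iac)^{-h}\,\frac{y^h}{(y+\alpha)^h(y+\beta)^h}.
\]
The branches agree because they agree as $y\to\infty$ and both sides are continuous in $y$. For positive $\alpha',\beta'$, the substitution $y=\beta'v/(1-v)$ gives Euler's integral:
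\[
\int_0^\infty\frac{y^h}{(y+\alpha')^h(y+\beta')^h}\,\frac{dy}y=(\alpha')^{-h}B(h,h)\,{}_2F_1\Bigl(h,h;\kappa;1-\frac{\beta'}{\alpha'}\Bigr).
\]
By analyticity this holds for $\Re\alpha',\Re\beta'>0$. Let $(\alpha',\beta')\to(\alpha,\beta)$, using dominated convergence. Then $1-\beta'/\alpha'$ tends to $\xi=-n/(bc)$.

Put $\sigma=\sgn a$. The point $\xi$ lies on the cut of ${}_2F_1$ only if $b<0<ad$. In that case $\arg(\beta'/\alpha')\to-\sigma\pi$, so $\xi$ is approached from the half-plane $\sigma\Im\xi>0$. Finally, $n^h(-iac)^{-h}\alpha^{-h}$ equals $|\xi|^h$ if $b<0$ and $e^{\sigma\pi ih}|\xi|^h$ if $b>0$. In both cases it is the limit of $\xi^h$ from the same half-plane.
\end{proof}

\subsection{Estimation of $I_{\Reg}(n)$}

\begin{prop}\label{prop:est}
For $0<\varepsilon\le1$ we have $\displaystyle\sum_{\gamma\in\Omega(n)}\int_0^\infty|w_\gamma(y)|\,\frac{dy}y\ll_\varepsilon n^{1+\varepsilon}\kappa^{-\frac12}$.
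\end{prop}

\begin{proof}
Since $|ay-ib|^2|icy+d|^2=(acy^2+bd)^2+n^2y^2$, formula \eqref{eq:w} gives
\[
|w_\gamma(y)|=(1+V^2)^{-h/2},\qquad V=\frac{|acy+bd/y|}n.
\]
Put $r=r_\gamma=2\sqrt{|abcd|}/n$ and $y=e^t\sqrt{|bd/(ac)|}$. Then $V=r\cosh t$ if $abcd>0$, and $V=r|\sinh t|$ if $abcd<0$. Let
\[
\eta=\int_{\bR}(1+t^2)^{-h/2}\,dt=B\Bigl(\frac12,\frac{h-1}2\Bigr)\ll\kappa^{-\frac12}.
\]
If $r\le1$, we use $V\ge r|t|$ and find that the integral of $|w_\gamma|$ is at most $\eta r^{-1}$. If $r>1$, then $abcd>0$, because $n^2+4abcd=(ad+bc)^2\ge0$. So $V^2\ge r^2(1+t^2)$, and the integral is at most $\eta r^{-h}$. In both cases it is at most $\eta r^{-1-\varepsilon}$.

At most $2\tau(|m|)\tau(|m+n|)$ matrices in $\Omega(n)$ have $bc=m$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:count}
\sum_{\gamma\in\Omega(n)}r_\gamma^{-1-\varepsilon}\le n^{1+\varepsilon}\sum_{m\ne0,-n}\frac{\tau(|m|)\,\tau(|m+n|)}{|m(m+n)|^{\frac{1+\varepsilon}2}}\le n^{1+\varepsilon}\sum_{m\ne0}\frac{\tau(|m|)^2}{|m|^{1+\varepsilon}}\ll_\varepsilon n^{1+\varepsilon}.
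\end{equation}
Multiplying by $\eta$ gives the claim.
\end{proof}

\section{Proof of Theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}
Split the sum in \eqref{eq:main} into singular and regular matrices. Proposition \ref{prop:sing} evaluates and bounds the first part. By Proposition \ref{prop:est}, the second part may be integrated term by term and satisfies the bound in \eqref{eq:bounds}. Proposition \ref{prop:calc} identifies it with \eqref{eq:reg}.
\end{proof}

\begin{remark}\label{rem:n1}
For $n=1$, the condition $4\mid bc$ forces $r_\gamma^2=4bc(bc+1)\ge48$. Hence $r_\gamma^{-h}\ll48^{-\kappa/4}r_\gamma^{-2}$. Using \eqref{eq:count} with $\varepsilon=1$, and writing $\gamma_0$ for Euler's constant, we get
\[
\cM(1)=2\Bigl(\frac{\Gamma'}{\Gamma}\Bigl(\frac\kappa2\Bigr)+\gamma_0-\log\pi\Bigr)+O\bigl(48^{-\kappa/4}\bigr).
\]
This contains \cite[Proposition 5.1]{CTWZ25}.
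\end{remark}

\begin{remark}\label{rem:compare}
We translate Theorem \ref{thm:A} into the notation $C_\kappa$, $J$, $K$, $M$ of \cite{CTWZ25}. There $i^\kappa C_\kappa=2^{3-\kappa}\pi/(\kappa-1)$. Put $N=2n^{h-1}B(h,h)/(i^\kappa C_\kappa)$. Then
\[
N\sqrt n\,\cM(n)=n^{\frac{\kappa-1}2}\frac{\Gamma(h)^2}{(2\pi)^\kappa}\sum_{f\in H_\kappa(4)}\frac{\Lambda_f(n)|L(1/2,f)|^2}{\|f\|^2},
\]
which is their left side. We check that $NI_{\Sing}(n)=J_{\Sing}(\mathbf 0,n)$ and $NI_{\Reg}(n)=J_{\Reg}(\mathbf 0,n)$. The second bound in \eqref{eq:bounds} is then exactly their error estimate.

Since $\varepsilon_g^2=\chi_g(-1)$, the terms of \eqref{eq:sing} with $g$ not a square add up to $2M(0,0;n)/\Gamma(h)^2$. The other terms correspond to
\[
K(z_1,z_2;n)=\frac{\Gamma(h+z_1)\Gamma(h+z_2)}{\pi^{z_1+z_2}}\sum_{ad=n,\ g=\square}\frac{D_g(z_1+z_2)}{a^{z_1}d^{z_2}}.
\]
The function $A=(z_1+z_2)K$ is holomorphic for $|z_1|,|z_2|\le1$, and its Taylor expansion gives
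\[
-\frac1{(2\pi i)^2}\oint\!\!\oint\frac{(z_1^2-z_2^2)^2}{z_1^3z_2^3}\,K(z_1,z_2;n)\,dz_1\,dz_2=(\partial_1A+\partial_2A)(0,0)=2\Res_{s=0}\frac{K(s/2,s/2;n)}s.
\]
As $\Gamma(h+s/2)^2=\Gamma(h)\Gamma(h+s)+O(s^2)$, this is $\Gamma(h)^2$ times the part of \eqref{eq:sing} with $g$ a square.

In \eqref{eq:reg}, the ranges $bc>0$, $bc<-n$ and $-n<bc<0$ give the sums $J^1_{\Reg}$, $J^2_{\Reg}$ and $J^3_{\Reg}$ of \cite[Proposition 4.1]{CTWZ25}. For the first range one uses Pfaff's transformation, in the form $\Phi_\pm(-n/m)=i^{\pm\kappa}\Phi(n/(m+n))$ for $m>0$. In the third range the argument of ${}_2F_1$ lies on the branch cut, and \eqref{eq:reg} specifies the side on which each term is to be read.
\end{remark}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}
Let $f_0$ be the given eigenform, and choose $H_\kappa(4)$ to contain it. Put $X=\kappa^{1/10}$ and let $\cP$ be the set of primes in $(2X,4X]$. They are odd, and $|\cP|\gg X/\log\kappa$. By the first relation in \eqref{eq:hecke}, for each $p\in\cP$ there is $n_p\in\{p^2,p^4\}$ with $|\Lambda_{f_0}(n_p)|\ge\frac12$. Let $c_p=\sgn\Lambda_{f_0}(n_p)$. The eigenvalues are real, so positivity gives
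\[
\frac{|\cP|^2}4\,\omega_{f_0}|L(1/2,f_0)|^2\le\sum_{f\in H_\kappa(4)}\omega_f\,|L(1/2,f)|^2\Biggl(\sum_{p\in\cP}c_p\Lambda_f(n_p)\Biggr)^2.
\]
Open the square. For $n\ll X^8$, Theorem \ref{thm:A} gives
\[
\cM(n)\ll_\varepsilon\kappa^\varepsilon\bigl(n^{-\frac14}+n^{\frac12}\kappa^{-\frac12}\bigr)\ll\kappa^\varepsilon\bigl(n^{-\frac14}+X^{-1}\bigr).
\]
A pair $p\ne p'$ contributes $\pm\cM(n_pn_{p'})\ll_\varepsilon\kappa^\varepsilon X^{-1}$, since $X^4\ll n_pn_{p'}\ll X^8$. By \eqref{eq:hecke}, a pair $p=p'$ contributes a bounded linear combination of $\cM(1)$, $\cM(p^4)$ and $\cM(p^8)$, which is $O_\varepsilon(\kappa^\varepsilon)$. The right side is therefore $O_\varepsilon(\kappa^\varepsilon X)$, and
\begin{equation}\label{eq:amp}
\omega_{f_0}|L(1/2,f_0)|^2\ll_\varepsilon\kappa^{-\frac1{10}+\varepsilon}.
\end{equation}

Now let $f=f_0$ lie in the plus space and satisfy \eqref{eq:norm}. Put $k=\kappa-\frac12$, and scale $F$ to have first coefficient $1$. The Kohnen--Zagier formula \cite[Theorem 1]{KZ81} and the Rankin--Selberg formula state that
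\[
\frac{6\,a_f(|D|)^2}{\|f\|^2}=\frac{\Gamma(k)}{\pi^k}\,\frac{L(1/2,F\times\chi_D)}{\|F\|^2},\qquad
\|F\|^2=\frac{\Gamma(2k)\,L(1,\sym^2F)}{2\pi^2(4\pi)^{2k-1}},
\]
where $6$ is the index of $\Gamma_0(4)$ in $\SL_2(\bZ)$. Some $a_f(|D|)$ is nonzero, because each $a_f(|D|m^2)$ is a multiple of $a_f(|D|)$ \cite{KZ81}. So \eqref{eq:norm} and the duplication formula give
\[
\omega_f^{-1}=3(\kappa-1)L(1,\sym^2F)\ll_\varepsilon\kappa^{1+\varepsilon},
\]
by the standard bound $L(1,\sym^2F)\ll_\varepsilon\kappa^\varepsilon$ (see \cite[Chapter 5]{IK04}). With \eqref{eq:amp} this yields $L(1/2,f)\ll_\varepsilon\kappa^{\frac9{20}+\varepsilon}$, which is the stated bound.
\end{proof}

\end{document}
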